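\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cd}{cd}

\title{On Matlis duals and the equations of connected projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C\subseteq\PP^n$ be a connected curve over an algebraically closed field, and let $I$ be its ideal in the polynomial ring $R$. A criterion of Hellus reduces the question whether $C$ is a set-theoretic complete intersection to finding regular sequences in $I$ on the Matlis dual of $H^{n-1}_I(R)$. We prove that $I$ always contains a regular element. In particular, every connected curve in $\PP^3$ lies on a surface in which its complement is affine, so this necessary condition of Hartshorne and Polini always holds. Over $\Fp$ we prove that every connected curve becomes a set-theoretic complete intersection in a finite cover of $\PP^n$, and that a connected curve is itself a set-theoretic complete intersection whenever its irreducible components are.
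\end{abstract}
\maketitle

\section{Introduction}
In what follows, $k$ is an algebraically closed field of any characteristic, $n\geq3$, and $R$ is the homogeneous coordinate ring of $\PP^n=\PP^n_k$. We denote by $\widehat R$ the completion of $R$ at its irrelevant ideal $\m$, and by $D(-)$ Matlis duality over $\widehat R$. A \emph{curve} is a reduced projective scheme of pure dimension one. It may be singular or reducible.

A curve $C\subseteq\PP^n$ is a set-theoretic complete intersection if it is the zero set of $n-1$ forms. Such a curve is connected \cite{Har62}, and a classical problem, open even for $n=3$, asks whether the converse holds. The known positive answers concern special curves, such as monomial curves and curves with a cuspidal projection in positive characteristic \cite{Har79,Fer,Moh}.

Matlis duals of local cohomology entered the subject through this problem. If $C$ is connected with ideal $I$, then $H^i_I(R)=0$ for $i\neq n-1$ \cite{Har68}. Hellus \cite[Corollary 1.1.4]{Hel} showed that in this situation a regular sequence $f_1,\ldots,f_{n-1}$ in $I$ generates $I$ up to radical exactly when it is also regular on $D(H^{n-1}_I(\widehat R))$. This led him to study the associated primes of such duals. Lyubeznik and Y{\i}ld{\i}r{\i}m \cite{LY} in characteristic $p$, and Mahmut\c cepo\u glu \cite{Mah} in characteristic zero, proved that $(0)$ is always among them. Associated primes are, however, the obstacles in the criterion, and one needs to know whether some element of $I$ avoids all of them.

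For $n=3$, Hartshorne and Polini \cite{HP} interpreted such an element as a surface $S\supseteq C$ with $S\setminus C$ affine. The existence of $S$ is one of their necessary conditions, whose failure for a single connected curve would settle the classical problem negatively. Our first main result says that this condition never fails.

\begin{theorem}\label{t1}
Let $C\subseteq\PP^n$ be a connected curve with ideal $I$. Then $I$ contains a form $F$ that is a nonzerodivisor on $D(H^{n-1}_I(\widehat R))$. If $n=3$, then $F$ can be chosen so that $V(F)\setminus C$ is affine.
\end{theorem}

Our second main result gives the full converse of the connectedness theorem over $\Fp$, after a finite extension of $R$.

\begin{theorem}\label{t2}
Let $k=\Fp$, and let $C\subseteq\PP^n$ be a connected curve with ideal $I$. There is a graded normal domain $R'$, module-finite over $R$, such that $IR'$ is generated up to radical by $n-1$ forms. In other words, the preimage of $C$ in a finite cover of $\PP^n$ is a set-theoretic complete intersection.
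\end{theorem}

Thus, over $\Fp$, no obstruction that persists in finite covers can show that a connected curve needs more than $n-1$ equations.

Both proofs start with a base change that turns $C$ into a connected union of sections of a vector bundle, each of which is a complete intersection. For Theorem \ref{t1} in $\PP^3$, the obvious candidate is a cone over $C$. It fails in general, because secant lines through the vertex give isolated points in the preimage of $C$ in the normalization. We use a surface that contains all the sections and has very high multiplicity along one of them. The first property removes the isolated points, and the second retains the positivity of a cone. For Theorem \ref{t2} we attach the sections one at a time, using that units of finite algebras and line bundles of degree zero on curves are torsion over $\Fp$.

The closest precedent we know for the attaching step is a theorem of Mohan Kumar, which we recall from the survey \cite{Lyu}: a set-theoretic complete intersection in $\PP^3$ remains one when a line meeting it in one or two points is added. Identities like that of Lemma \ref{l6} are familiar from this circle of ideas (see also \cite{BT}), and we claim no novelty for it. The induction in Proposition \ref{p3} imitates the Mennicke--Newman lemma for unimodular rows \cite{vdK}.

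As an application that involves no cover, we show that over $\Fp$ a connected curve is a set-theoretic complete intersection if its irreducible components are. This includes every connected union of lines or plane curves. We do not solve the classical problem itself, and we do not know whether Theorem \ref{t2} holds over other fields.

\section{Preliminaries}
This section collects the general facts we need and constructs the finite cover.

Let $X$ be a projective $k$-scheme with an ample line bundle $\OO(1)$. A \emph{form} is a global section of $\OO(m)$ for some $m\geq1$. A closed set is \emph{cut out} by some forms if it is their common zero set. We use the following standard results.

\begin{enumerate}
\item[(S)] Fix a closed subscheme $Z\subseteq X$ and forms $u_1,\ldots,u_r$. By Serre vanishing, in all large degrees every form on $Z$ extends to $X$, and every form vanishing on the scheme $Z\cap V(u_1,\ldots,u_r)$ agrees on $Z$ with a combination $\sum c_iu_i$, where the $c_i$ are forms on $X$. This applies to all large powers of a form that vanishes on the underlying set.
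\item[(C)] If $X$ is irreducible, $\varphi\colon X\to\PP^N$ is finite, and $Y\subseteq\PP^N$ is closed and irreducible of codimension less than $\dim X$, then $\varphi^{-1}(Y)$ is connected \cite{FH}.
\item[(B)] Suppose that a linear system defines an unramified morphism on a quasi-projective scheme $U$. If $U$ is smooth, so is the general member. If $U$ is irreducible of dimension at least two, the general member is irreducible. Both statements hold in every characteristic \cite[6.3, 6.11]{Jou}.
\end{enumerate}

On a normal projective surface we use Mumford's rational intersection product of Weil divisors \cite{Mum}. It respects linear equivalence. The product of two distinct irreducible curves is nonnegative, and it is positive exactly when they meet. The next lemma is a version of Goodman's affineness criterion \cite{Goo}.

\begin{lemma}\label{aff}
Let $T$ be a normal projective surface and $\Delta$ an effective Weil $\mathbb Q$-divisor with $\Delta\cdot E>0$ for every irreducible curve $E\subseteq T$. Then $T\setminus\Supp\Delta$ is affine.
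\end{lemma}
\begin{proof}
Let $\varepsilon\colon T_1\to T$ be a resolution. Mumford's pullback $\varepsilon^*\Delta$ is effective with support $\varepsilon^{-1}(\Supp\Delta)$. By negative definiteness there is an effective exceptional divisor $\Theta$ over $\Supp\Delta$ that has negative degree on every exceptional curve over $\Supp\Delta$. For small rational $\delta>0$, the divisor $\Delta_1=\varepsilon^*\Delta-\delta\Theta$ is effective, has the same support, and has positive degree on each of its components.

A multiple of $\Delta_1$ is therefore a Cartier divisor with ample normal bundle, so a further multiple is base point free \cite[III, Theorem 4.2]{Har70}. We obtain a birational morphism $\psi\colon T_1\to T_2$ onto a normal projective surface, under which this multiple is the pullback of an effective ample divisor $\Delta_2$. The curves contracted by $\psi$ are those disjoint from $\Delta_1$. By hypothesis, these are exactly the $\varepsilon$-exceptional curves over $T\setminus\Supp\Delta$. Hence $T\setminus\Supp\Delta\cong T_2\setminus\Supp\Delta_2$, which is affine.
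\end{proof}

\begin{notation}\label{n}
Let $C\subseteq\PP^n$ be a connected curve with ideal $I$. Choose coordinates $x_0,x_1,y_1,\ldots,y_{n-1}$ with $C\cap V(x_0,x_1)=\emptyset$, so that $(x_0:x_1)\colon C\to\PP^1$ is finite. Let $K$ be a finite normal extension of $k(\PP^1)$ into which the function field of each component of $C$ embeds. Let $\Gamma\to\PP^1$ be the smooth projective curve with function field $K$, and let $\OO_\Gamma(1)$ be the pullback of $\OO(1)$. Put
\[
A=\bigoplus_{m\geq0}H^0(\Gamma,\OO_\Gamma(m)),\qquad R'=A[y_1,\ldots,y_{n-1}],\qquad X=\Proj R'.
\]
Then $R'$ is a Cohen--Macaulay normal domain, module-finite over $R$. Let $\pi\colon X\to\PP^n$ be the induced finite surjection, let $\OO_X(1)=\pi^*\OO(1)$, and let $C'$ be the reduced preimage of $C$. The complement of $\Lambda=V(x_0,x_1)$ in $X$ is the total space of $\OO_\Gamma(1)^{\oplus(n-1)}$. It is smooth and contains $C'$.
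\end{notation}

\begin{proposition}\label{p1}
In the setting of Notation \ref{n}, the following hold.
\begin{enumerate}
\item[(a)] Every irreducible component of $C'$ is of the form
\[
V(y_1-\eta_1,\ldots,y_{n-1}-\eta_{n-1})\cong\Gamma\quad\text{with }\eta_i\in A_1.
\]
\item[(b)] $C'$ is connected.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The set $C'$ is the support of $C\times_{\PP^1}\Gamma$. This scheme is finite and flat over $C$, so each of its components is a curve dominating $\Gamma$. By the choice of $K$, all residue fields of its generic fibre over $\Gamma$ equal $K$. Each component is thus finite and birational over the smooth curve $\Gamma$, and so it is a section of $\OO_\Gamma(1)^{\oplus(n-1)}$.

(b) By (C), the preimage of each irreducible component of $C$ is connected. Two such preimages meet whenever the components do.
\end{proof}

We number the components $C_1,\ldots,C_s$ of $C'$ so that each $C_j$ with $j>1$ meets an earlier one. After translating the $y_i$ by elements of $A_1$, we assume that $C_1=V(y_1,\ldots,y_{n-1})$. Let $J=\sqrt{IR'}$. We fix $e\geq1$ such that $J_e$ generates the ideal sheaf of $C'$ and defines an immersion of $X\setminus C'$, and such that $R'_e$ defines a closed embedding of $X$. Every large $e$ has these properties.

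\section{Proof of Main Results}
We first construct an affine surface in $X\setminus C'$, then prove a result on unions of curves over $\Fp$, and finally deduce Theorems \ref{t1} and \ref{t2}.

The first lemma reduces the construction to a threefold. For $n=3$ it holds with $W=X$.

\begin{lemma}\label{l1}
After a linear change of the $y_i$, there are forms $f_1,\ldots,f_{n-3}\in J$ such that the scheme $W=V(f_1,\ldots,f_{n-3})$ has the following properties.
\begin{enumerate}
\item[(a)] $W\cap V(y_1,y_2)=C_1$ as sets.
\item[(b)] $W$ is irreducible of dimension three.
\item[(c)] $W$ is smooth outside $C'\cup\Lambda$, and at the generic point of each $C_j$ with $j>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two general linear combinations of the $y_i$ have no common zero on $C'\setminus C_1$, so we may assume that $C'\cap V(y_1,y_2)=C_1$. For $M\gg0$ and $1\leq i\leq n-3$, there is then a form $a_i\in(y_1,y_2)$ with $y_{i+2}^M-a_i\in J$. Let $f_i$ be a general element of
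\[
k\,(y_{i+2}^M-a_i)+y_1J_{M-1}+y_2J_{M-1}.
\]
Modulo $(y_1,y_2)$, the form $f_i$ is a nonzero multiple of $y_{i+2}^M$, which gives (a).

Each of these linear systems is unramified on $X\setminus(C'\cup V(y_1,y_2))$. By (B) and (a), the scheme $W\setminus C'$ is irreducible of dimension three and smooth outside $\Lambda$. Every component of $W$ has dimension at least three, so (b) follows. Finally, each system generates the ideal of $C_j$ at a general point of $C_j$ when $j>1$. Hence the $f_i$ have independent differentials there.
\end{proof}

From now on we write $y=y_1$ and $z=y_2$. Put $N=e^2\,(\OO_X(1)^3\cdot W)$ and fix an integer $\mu>\max(e,N)$. For a general pair $(g_1,g_2)\in J_e\times J_e$, define
\[
f_{n-2}=g_1z^\mu-g_2y^\mu,\qquad T=W\cap V(f_{n-2}).
\]
Then $T$ has pure dimension two and contains $C'$.

\begin{lemma}\label{l2}
The following hold.
\begin{enumerate}
\item[(a)] As sets, $W\cap V(g_1,g_2)=C'\cup C''$, where $C''$ is an irreducible curve meeting $C'$.
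\item[(b)] $T$ is normal in a neighbourhood of $C'\setminus C_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Applying (B) twice on $W\setminus C'$ shows that $g_1,g_2$ cut out an irreducible curve there. Let $C''$ be its closure. The set $W\cap V(g_1,g_2)$ is connected by (C), so $C''$ meets $C'$.

(b) The form $f_{n-2}$ is a general member of $y^\mu J_e+z^\mu J_e$. At each point of $W\setminus C_1$, one of $y,z$ is nonzero. This linear system is therefore unramified on $W\setminus C'$, and it generates the ideal of $C'$ on $W\setminus C_1$. By (B) and Lemma \ref{l1}(c), the scheme $T$ is smooth outside $C'\cup\Lambda$ and at the generic point of each $C_j$ with $j>1$. So $T\setminus(C_1\cup\Lambda)$ is a local complete intersection surface with finitely many singular points. It is normal by Serre's criterion.
\end{proof}

Let $\nu\colon\widetilde T\to T$ be the normalization of $T_{\mathrm{red}}$. It is a disjoint union of normal projective surfaces, and we write $H$ for the pullback of $\OO_X(1)$ to it. The equation of $T$ shows that
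\[
\kappa=\frac{g_1}{y^\mu}=\frac{g_2}{z^\mu}
\]
is a well-defined rational section of $(e-\mu)H$, regular outside $\nu^{-1}(C_1)$. Its zeros in this open set lie over $C'\cup C''$, so it does not vanish identically on any component of $\widetilde T$. The next lemma rules out isolated points in $\nu^{-1}(C_1)$.

\begin{lemma}\label{l3}
The section $\kappa$ is not regular at any point of $\nu^{-1}(C_1)$.
\end{lemma}
\begin{proof}
Let $t\in\widetilde T$ lie over a closed point $a\in C_1$, and let $\m_a$ be the maximal ideal of $\OO_{W,a}$. We trivialize $\OO_X(1)$ near $a$. Choose a linear form $\ell\in R_1$ that vanishes at $a$ but not on any component of $C'\cup C''$. The $n$ forms $f_1,\ldots,f_{n-3},g_1,g_2,\ell$ have finitely many common zeros, and $X$ is smooth at $a$. By B\'ezout's theorem, $\OO_{W,a}/(g_1,g_2,\ell)$ has length at most $N$. Hence
\[
\m_a^N\subseteq(g_1,g_2,\ell).
\]
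Suppose that $\kappa$ is regular at $t$. Since $y,z\in\m_a$, the elements $g_1=\kappa y^\mu$ and $g_2=\kappa z^\mu$ lie in $\m_a^\mu\OO_{\widetilde T,t}$. In the ring $O=\OO_{\widetilde T,t}/(\ell)$ we obtain
\[
\m_a^NO\subseteq\m_a^\mu O\subseteq\m_a^{N+1}O.
\]
Nakayama's lemma gives $\m_a^NO=0$. As $\nu$ is finite, $O$ is Artinian. This contradicts $\dim\OO_{\widetilde T,t}=2$.
\end{proof}

\begin{proposition}\label{p2}
The surface $T\setminus C'$ is affine.
\end{proposition}
\begin{proof}
Let $P$ and $Q$ be the divisors of poles and zeros of $\kappa$ on $\widetilde T$. They have no common component, and
\[
P\sim(\mu-e)H+Q.
\]
On a normal surface a rational section is regular away from its polar divisor. Lemma \ref{l3} therefore gives $\Supp P=\nu^{-1}(C_1)$. Also, $\Supp Q\subseteq\nu^{-1}(C'\cup C'')$. If an irreducible curve $E$ is not a component of $Q$, then
\begin{equation}\label{e1}
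P\cdot E=(\mu-e)\,H\cdot E+Q\cdot E>0.
\end{equation}
In particular, this holds for every component $E$ of $P$.

By Lemma \ref{l2}(b), the map $\nu$ is an isomorphism over a neighbourhood of $C'\setminus C_1$. So for $j>1$ there is a unique irreducible curve $E_j\subseteq\widetilde T$ over $C_j$, and
\[
\nu^{-1}(C')=\Supp P\cup E_2\cup\cdots\cup E_s.
\]
We claim that $E_j$ meets $\Supp P\cup E_2\cup\cdots\cup E_{j-1}$. Choose $a\in C_j\cap C_i$ with $i<j$, and a point $t\in E_j$ over $a$. If $a\in C_1$, then $t\in\Supp P$. Otherwise $t$ is the only point over $a$, so $t\in E_i$. This proves the claim.

Put $\Delta_1=P$ and $\Delta_j=\Delta_{j-1}+\delta_jE_j$, with $\delta_j>0$ rational. By the claim, $\Delta_{j-1}\cdot E_j>0$. Choosing each $\delta_j$ small enough, we see inductively that $\Delta_j$ has positive degree on each of its components. The divisor $\Delta=\Delta_s$ has support $\nu^{-1}(C')$.

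Now let $E$ be an irreducible curve not contained in $\Supp\Delta$. If $E$ is not a component of $Q$, then $\Delta\cdot E\geq P\cdot E>0$ by \eqref{e1}. If $E$ is a component of $Q$, it maps onto $C''$, which meets $C'$. Then $E$ meets $\Supp\Delta$, and again $\Delta\cdot E>0$.

Lemma \ref{aff}, applied to each component of $\widetilde T$, shows that $\widetilde T\setminus\nu^{-1}(C')$ is affine. It maps finitely onto $T\setminus C'$, which is therefore affine by Chevalley's theorem \cite[6.7.1]{EGA}.
\end{proof}

We turn to unions of curves. In Lemmas \ref{l4}--\ref{l6} and Proposition \ref{p3}, the ambient space is an arbitrary projective $k$-scheme $Z$ with an ample line bundle $\OO(1)$.

\begin{lemma}\label{l4}
Let $k=\Fp$.
\begin{enumerate}
\item[(a)] If two forms $F,G$ have the same zero set on a finite subscheme $\Sigma\subseteq Z$, then $F^a=G^b$ on $\Sigma$ for arbitrarily large $a,b$ with $a\deg F=b\deg G$.
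\item[(b)] Every nonempty finite set of points on an irreducible curve $B\subseteq Z$ is the zero set on $B$ of a form on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that the degrees are equal. At a common zero, large powers of both forms vanish on $\Sigma$. At any other point, $F/G$ is a unit of a finite-dimensional $\Fp$-algebra, hence a root of unity.

(b) Choose an effective Cartier divisor $\Xi$ on $B$ supported on the given set. Since $\Pic^0(B)$ is a torsion group, $\OO_B(a\Xi)\cong\OO_B(m)$ for some $a,m\geq1$. By (S), a power of the resulting section extends to $Z$.
\end{proof}

\begin{lemma}\label{l5}
Let $k=\Fp$. Suppose that $Y\subseteq Z$ is cut out by two forms and that $B\subseteq Z$ is an irreducible curve meeting $Y$. Then $Y$ is cut out by two forms, one of which vanishes on $B$.
\end{lemma}
\begin{proof}
Write $Y=V(F,G)$. We may assume that $G$ does not vanish identically on $B$. Choose a form $h$ whose zero set on $B$ is $B\cap Y$. On the finite scheme $B\cap V(G)$, the forms $F$ and $h$ have the same zero set. By Lemma \ref{l4}(a) and (S), there are $a,b\geq1$ and a form $c$ such that $F^a-h^b=cG$ on $B$.

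Put $F'=F^a-cG$. Then $Y$ is cut out by $F'$ and $G$, and $F'=h^b$ on $B$. In particular, $G$ vanishes on the set $B\cap V(F')$. By (S), we have $G^m=c'F'$ on $B$ for some $m\geq1$ and some form $c'$. The forms $F'$ and $G^m-c'F'$ cut out $Y$, and the second vanishes on $B$.
\end{proof}

\begin{lemma}\label{l6}
Let $Y$ be cut out by forms $F,G$, and $B$ by forms $u,w$. If $F$ vanishes on the set $B$, then $Y\cup B$ is cut out by two forms.
\end{lemma}
\begin{proof}
After taking powers, we may assume that the four forms have the same degree. By (S), we can write $F^m=au+bw$ with $m\geq2$. The forms
\[
\Phi=G^{2m-2}u+bF^m,\qquad \Psi=G^{2m-2}w-aF^m
\]
vanish on $Y\cup B$, and $w\Phi-u\Psi=F^{2m}$. At a common zero of $\Phi$ and $\Psi$ we thus have $F=0$, and then $Gu=Gw=0$. So the point lies in $Y\cup B$.
\end{proof}

\begin{proposition}\label{p3}
Let $k=\Fp$ and $r\geq2$. Let $Y,B\subseteq Z$ be curves, each cut out by $r$ forms. If $B$ is irreducible and meets $Y$, then $Y\cup B$ is cut out by $r$ forms.
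\end{proposition}
\begin{proof}
We use induction on $r$, allowing $Z$ to vary. The case $r=2$ follows from Lemmas \ref{l5} and \ref{l6}. Let $r\geq3$. We may assume that $B\not\subseteq Y$, so that $B\cap Y$ is finite. Let $F_1,\ldots,F_r$ cut out $Y$ and let $u_1,\ldots,u_r$ cut out $B$, all of the same degree. Consider the schemes
\[
S=V(F_2,\ldots,F_r),\qquad S'=V(u_2,\ldots,u_r).
\]
Since $S\cap V(F_1)$ is a curve, $\dim S\leq2$.

Replace the $F_i$ by general linear combinations. As $r-1\geq2$, we then have $S\cap B\subseteq Y$. Next replace the $u_i$ by general linear combinations. Then $S'\cap Y\subseteq B$, and $(S\cap S')\setminus B$ is finite. It follows that the scheme $S\cap S'$ is finite, and that $F_1$ and $u_1$ have the same zero set on it, namely $Y\cap B$. By Lemma \ref{l4}(a) and (S), we can write
\[
F_1^a-u_1^a=\sum_{i\geq2}c_iF_i+\sum_{i\geq2}c_i'u_i
\]
for some $a\geq1$. Put
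\[
f=F_1^a-\sum_{i\geq2}c_iF_i=u_1^a+\sum_{i\geq2}c_i'u_i.
\]
Both curves lie in $V(f)$, where they are cut out by $F_2,\ldots,F_r$ and by $u_2,\ldots,u_r$, respectively. By induction, $Y\cup B$ is cut out in $V(f)$ by $r-1$ forms. Powers of these extend to $Z$, and together with $f$ they cut out $Y\cup B$.
\end{proof}

We can now prove the two main theorems. For a finitely generated $R$-module $M$, let $\cd(I,M)$ be the largest $j$ with $H^j_I(M)\neq0$. We use that $\cd(I,M')\leq\cd(I,M)$ whenever $M'$ is finitely generated and $\Supp M'\subseteq\Supp M$ \cite[Theorem 2.2]{DNT}.

\begin{proof}[Proof of Theorem \ref{t1}]
Put $R'_{(i)}=R'/(f_1,\ldots,f_i)$ for $0\leq i\leq n-2$. We claim that
\begin{equation}\label{e2}
\cd(I,R'_{(i)})\leq n-1-i.
\end{equation}
For $i=n-2$ this follows from Proposition \ref{p2}, because
\[
H^j_I(R'_{(n-2)})\cong\bigoplus_{m\in\mathbb Z}H^{j-1}(T\setminus C',\OO_T(m))\quad\text{for }j\geq2.
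\]
Suppose that \eqref{e2} holds for $i+1$. The kernel and cokernel of $f_{i+1}$ on $R'_{(i)}$ are $R'_{(i+1)}$-modules. So $f_{i+1}$ acts injectively on $H^j_I(R'_{(i)})$ for $j>n-1-i$. It also acts locally nilpotently, since it lies in $J$. These modules therefore vanish, and the claim follows.

The image $\pi(V(f_1))$ is a hypersurface containing $C$. Let $F\in I$ be its reduced equation. The $R$-modules $R/(F)$ and $R'_{(1)}$ have the same support, so $H^{n-1}_I(R/(F))=0$ by \eqref{e2}. Hence multiplication by $F$ is surjective on $H^{n-1}_I(R)$, and so on $H^{n-1}_I(\widehat R)$. It is therefore injective on the Matlis dual.

If $n=3$, then $T=V(f_1)$ and $T\setminus C'\to V(F)\setminus C$ is finite and surjective. By Proposition \ref{p2} and Chevalley's theorem, $V(F)\setminus C$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $R'$ as in Notation \ref{n}. By Proposition \ref{p1}, each $C_j$ is cut out in $X$ by $n-1$ forms, and for $j>1$ it meets $C_1\cup\cdots\cup C_{j-1}$. Repeated use of Proposition \ref{p3} shows that $C'$ is cut out by $n-1$ forms. Large powers of these forms lie in $R'$, and they generate an ideal with radical $J$.
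\end{proof}

\begin{remark}
Lemma \ref{l5} fails over $\mathbb C$. Let $B\subseteq\PP^3$ be a smooth plane cubic, and choose $a\in B$ such that $\OO_B(1)\otimes\OO_B(-3a)$ is not torsion. Let $Y$ be a line meeting the plane of $B$ only at $a$. If one of two forms cutting out $Y$ vanished on $B$, the other would vanish on $B$ only at $a$, which is impossible.
\end{remark}

\section{Applications}
We start with a consequence of Proposition \ref{p3} in $\PP^n$ itself. It reduces the classical problem over $\Fp$ to irreducible curves.

\begin{theorem}\label{t3}
Let $k=\Fp$, and let $C\subseteq\PP^n$ be a connected curve. If every irreducible component of $C$ is a set-theoretic complete intersection, then so is $C$. This applies in particular to every connected union of plane curves and monomial curves.
\end{theorem}
\begin{proof}
Order the components so that each one after the first meets an earlier one, and apply Proposition \ref{p3} repeatedly with $Z=\PP^n$ and $r=n-1$. Plane curves are complete intersections, and monomial curves are set-theoretic complete intersections in positive characteristic \cite{Moh}.
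\end{proof}

In $\PP^3$, the properties in our main theorems characterize connectedness.

\begin{theorem}\label{t4}
For a curve $C\subseteq\PP^3$ with ideal $I$, the following are equivalent.
\begin{enumerate}
\item[(a)] $C$ is connected.
\item[(b)] $C$ lies on a surface $S\subseteq\PP^3$ such that $S\setminus C$ is affine.
\item[(c)] $I\widehat R$ is not contained in the union of the associated primes of $D(H^2_I(\widehat R))$.
\end{enumerate}
If $k=\Fp$, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] $I$ is generated up to radical by two forms in some graded domain that is a module-finite extension of $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{t1} gives (a)$\Rightarrow$(b). If $S=V(F)$ is as in (b), then $H^2_I(R/(F))=0$. So $F$ is injective on $D(H^2_I(\widehat R))$, and (c) holds.

Suppose that $C$ is disconnected. Let $I_1$ be the ideal of a connected component and $I_2$ the ideal of the rest of $C$. By the Mayer--Vietoris sequence, $H^2_{I_1}(\widehat R)$ is a direct summand of $H^2_I(\widehat R)$. Since $\cd(I_1,R)\leq2$ by \eqref{e2}, we have
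\[
H^2_{I_1}(\widehat R)\otimes\widehat R/I_2\widehat R\cong H^2_\m(\widehat R/I_2\widehat R)\neq0.
\]
Thus no element of $I\widehat R\subseteq I_2\widehat R$ acts surjectively on $H^2_I(\widehat R)$, and (c) fails.

Over $\Fp$, Theorem \ref{t2} gives (a)$\Rightarrow$(d). Conversely, by (C), two forms on an irreducible projective threefold have a connected zero set. In the situation of (d), this set maps onto $C$.
\end{proof}

Finally, in every characteristic, all but the last step of the regular sequence required by Hellus's criterion exists after a finite extension.

\begin{theorem}
Let $C\subseteq\PP^n$ be a connected curve, and let $R'$ be as in Notation \ref{n}. Then $\sqrt{IR'}$ contains $n-2$ forms that are a regular sequence both on $R'$ and on $D(H^{n-1}_I(R')\otimes_R\widehat R)$.
\end{theorem}
\begin{proof}
Since $R'$ is Cohen--Macaulay and $\dim T=2$, the forms $f_1,\ldots,f_{n-2}$ are a regular sequence on $R'$, and $I$ has grade $n-1-i$ on $R'_{(i)}$. By \eqref{e2}, the only nonzero local cohomology module of $R'_{(i)}$ with support in $I$ is $H_i=H^{n-1-i}_I(R'_{(i)})$. For $0\leq i\leq n-3$ we obtain exact sequences
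\[
0\longrightarrow H_{i+1}\longrightarrow H_i\xrightarrow{\ f_{i+1}\ }H_i\longrightarrow0.
\]
Tensoring with $\widehat R$ and taking Matlis duals proves the assertion.
\end{proof}

\end{document}
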